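# Characters of relative Weyl groups and generic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Malle and Zhang asked whether the irreducible characters of the relative Weyl group of a block of a finite reductive group are counted by defect zero characters of the relative Weyl groups of its generalized cuspidal pairs. We settle this question. The answer is positive for every block at every odd good non-defining prime, except in the presence of type ${}^3D_4$ at the prime 3, where we give a counterexample. Our bijection keeps track of defects. For groups with connected centre it leads to a defect-preserving parametrization of all irreducible characters.

## 1. Introduction

Two kinds of local data are attached to an $\ell$-block of a finite reductive group in non-defining characteristic. The weights of Alperin [Al87] come from radical $\ell$-subgroups. The $e$-Harish-Chandra theory of Broué–Malle–Michel [BMM93] and Cabanes–Enguehard [CE99] provides instead a single cuspidal pair and its relative Weyl group.

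Feng, Malle and Zhang [FMZ] linked the two through $e$-Jordan-generalized-cuspidal ($e$-JGC) pairs and generic weights. They asked for the corresponding statement about relative Weyl groups [FMZ, Question 7.1]. They treated unipotent blocks, quasi-isolated blocks of exceptional groups, and blocks with abelian defect groups under some hypotheses. For a general block the relevant centralizer in the dual group may be disconnected. The relative Weyl group then need not be a reflection group, and it cannot be read off directly from Jordan decomposition.

Let $\mathbf G$ be connected reductive, with a Frobenius endomorphism $F$ defining an $\mathbb F_q$-structure. Write $G=\mathbf G^F$, and similarly for other groups. Let $e$ be the order of $q$ modulo a prime $\ell\nmid q$. We work under the following assumption, which puts no restriction on the centre.

**Condition (∗).** The prime $\ell$ is odd and good for $\mathbf G$. If $\ell=3$, no rational component of $\mathbf G$ has type ${}^3D_4$.

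**Theorem 1.1.** *Assume (∗). Let $(\mathbf L_0,\zeta_0)$ be an $e$-Jordan-cuspidal pair of $\mathbf G$ with $\zeta_0\in\mathcal E(L_0,\ell')$, and let $B=R_{\mathbf L_0}^{\mathbf G}(\operatorname{bl}(\zeta_0))$. There is a bijection*
$$\operatorname{Irr}(W_G(\mathbf L_0,\zeta_0))\longrightarrow\coprod_{(\mathbf L,\zeta)}\operatorname{dz}(W_G(\mathbf L,\zeta)),$$
*where $(\mathbf L,\zeta)$ runs over the $G$-classes of $e$-JGC pairs with $\zeta\in\mathcal E(L,\ell')$ and $R_{\mathbf L}^{\mathbf G}(\operatorname{bl}(\zeta))=B$. A character sent to the term of $(\mathbf L,\zeta)$ has defect $\operatorname{def}(\zeta)-\operatorname{def}(\zeta_0)$.*

The exception in (∗) is necessary (Proposition 5.2). It is missing from [FMZ, Question 7.1 and Theorem 7.5], although it appears elsewhere in that paper.

The control of defects allows us to go beyond $\ell'$-series.

**Theorem 1.2.** *Assume (∗), and that $Z(\mathbf G)$ is connected. There is a bijection*
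$$\operatorname{Irr}(G)\longrightarrow\coprod_{(\mathbf L,\zeta)}\operatorname{dz}(W_G(\mathbf L,\zeta)),$$
*where $(\mathbf L,\zeta)$ runs over the $G$-classes of all $e$-JGC pairs. If $\chi$ is sent to the term of $(\mathbf L,\zeta)$, then $\operatorname{def}(\chi)=\operatorname{def}(\zeta)$, and the semisimple labels of $\chi$ and $\zeta$ are $G^*$-conjugate.*

Thus the characters of each defect are counted by local data with no alternating signs.

Suppose that $\mathbf G$ is simple and simply connected with $\ell\nmid|Z(G)|$, and that characters of $e$-split Levi subgroups extend to their stabilizers in the normalizer. Then Theorem 1.1 and [FMZ, Theorem 6.2] show that $B$ has exactly $|\operatorname{Irr}(W_G(\mathbf L_0,\zeta_0))|$ classes of Alperin weights. The numerical blockwise weight conjecture, whose proof was recently announced in [Op26], identifies this with the number of simple modules. Our proofs use neither the extension property nor [Op26].

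These results fall short of the wider aim of [FMZ], the inductive weight condition. We do not prove that condition, and we do not treat bad primes.

The combinatorial input is the use of core towers by Michler–Olsson [MO83], as adapted in [FMZ, §7]. Related counts occur in [AF90] and [KMS]. Two ingredients are new here. The first is a theorem on arbitrary $\ell'$-extensions of certain reflection groups, which makes it unnecessary to determine the relative Weyl group. The second is a multiplicity argument that locates a suitable reflection subgroup inside it.

Section 2 collects the results we quote. Section 3 treats extensions of reflection groups, and Section 4 describes the $e$-JGC characters in a block. Theorem 1.1 and the counterexample are proved in Section 5, and Theorem 1.2 in Section 6.

## 2. Preliminaries

### 2.1. General notation

Let $\nu$ be the $\ell$-adic valuation. For a finite group $X$ and $\chi\in\operatorname{Irr}(X)$, put $\operatorname{def}(\chi)=\nu(|X|)-\nu(\chi(1))$. We write $\operatorname{dz}(X)$ for the characters of defect zero and $\operatorname{Irr}_{\ell'}(X)$ for those of degree prime to $\ell$. Stabilizers are denoted by subscripts. If $a$ is a power of $\ell$, then $\operatorname{Irr}_{\ell'}(\mathfrak S_a)$ consists of the $a$ characters labelled by hooks.

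For reductive groups we follow [GM20]. We put $W_G(\mathbf L)=N_G(\mathbf L)/L$ and $W_G(\mathbf L,\zeta)=N_G(\mathbf L)_\zeta/L$. The Sylow $e$-torus of a torus $\mathbf T$ is $\mathbf T_{\phi_e}$. A *rational component* of $\mathbf G$ is the product of an $F$-orbit of simple components. Condition (∗) passes to $F$-stable Levi subgroups, to the dual group, and to connected centralizers of $F$-stable semisimple elements.

### 2.2. Blocks

Assume (∗). By a *cuspidal pair* we mean an $e$-Jordan-cuspidal pair whose character lies in an $\ell'$-series. We use [CE99, Theorems 2.5 and 4.1, Remark 5.2] in the following form; see also [KM15, Theorem A].

**(B)** If $\mathbf L$ is $e$-split and $b$ is a block of $L$, there is a block $R_{\mathbf L}^{\mathbf G}(b)$ of $G$ containing all constituents of $R_{\mathbf L}^{\mathbf G}(\lambda)$, for every $\lambda\in\operatorname{Irr}(b)\cap\mathcal E(L,\ell')$ and every choice of parabolic subgroup. The map $(\mathbf L_0,\zeta_0)\mapsto R_{\mathbf L_0}^{\mathbf G}(\operatorname{bl}(\zeta_0))$ is a bijection from $G$-classes of cuspidal pairs to blocks of $G$.

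This operation on blocks is transitive, because Lusztig induction is.

### 2.3. Generalized cuspidality

Let $E=\{e\ell^i\mid i\ge0\}$. Following [FMZ, Definition 3.5], a character is *$e$-GC* if it occurs in $R_{\mathbf L}^{\mathbf G}(\lambda)$ for an $E$-cuspidal pair $(\mathbf L,\lambda)$ with $Z^\circ(\mathbf L)_{\phi_e}$ central in $\mathbf G$.

A character in $\mathcal E(G,s)$ is *$e$-JGC* if $Z^\circ(C^\circ_{\mathbf G^*}(s))_{\phi_e}$ is central in $\mathbf G^*$ and its unipotent Jordan correspondents are $e$-GC. Replacing "$e$-GC" by "$e$-cuspidal" gives the stronger notion of *$e$-Jordan-cuspidal*. An $e$-JGC pair is an $e$-split Levi subgroup together with an $e$-JGC character of it. Both notions are compatible with regular embeddings [FMZ, Lemma 3.8], with direct products, and with inflation along central tori.

Let $\mathbf K\hookrightarrow\widehat{\mathbf K}$ be a regular embedding, where $\mathbf K$ is simply connected, satisfies (∗), and has one rational component. Call $\mathbf K$ *critical* if $\ell$ divides $|Z(K)|$. It then has type $A_{n-1}(u)$ with $u=\pm q^m\equiv1\pmod\ell$, where negative $u$ denotes a unitary group. We use two facts, transported to rational components by restriction of scalars.

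**(J1)** If $\mathbf K$ is not critical, every $e$-JGC character of $\widehat K$ is $e$-Jordan-cuspidal [FMZ, Proposition 3.15].

**(J2)** Let $\mathbf K$ be critical. Describe the $F$-stable Levi subgroups of $\widehat{\mathbf K}$ and of its dual by the types $\prod_j\mathrm{GL}_{n_j}(u^{\delta_j})$ of their counterparts in $\mathrm{GL}_n(u)$. The $e$-split ones are those with all $\delta_j=1$. A character in $\mathcal E(\widehat K,\hat s)$ is $e$-JGC exactly when the centralizer of $\hat s$ has type $\mathrm{GL}_a(u^\delta)$, with $a\ge1$ a power of $\ell$, and its unipotent label is a hook. It is $e$-Jordan-cuspidal exactly when moreover $a=1$.

Indeed, the central $e$-torus condition forces the centralizer to have a single factor, and then [FMZ, Proposition 3.12] applies.

## 3. Extensions of reflection groups

Call a finite complex reflection group *admissible* if each irreducible factor is one of the following:

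- $G(d,d,n)$ with $\ell\nmid d$ and $n\ge\ell$, including $\mathfrak S_n=G(1,1,n)$;
- $W(E_n)$ with $(n,\ell)\in\{(6,5),(7,5),(7,7),(8,7)\}$.

An *$\ell$-Young subgroup* is a parabolic subgroup, possibly trivial, whose irreducible factors have types $A_{\ell^k-1}$.

Let a finite group $U$ contain an admissible group as a normal subgroup and permute its $\ell$-Young subgroups. Let $\mathcal T(U)$ be the set of $U$-classes of triples $(Y,\xi,\varphi)$, where $Y$ is an $\ell$-Young subgroup and
$$\xi\in\operatorname{Irr}_{\ell'}(Y),\qquad \varphi\in\operatorname{dz}(N_U(Y)_\xi/Y).$$
A bijection $\operatorname{Irr}(U)\to\mathcal T(U)$, $\chi\mapsto(Y,\xi,\varphi)$, is *good* if $\operatorname{def}(\chi)=\nu(|Y|)$ and $\chi,\varphi$ lie over the same character of $Z(U)$.

**Theorem 3.1.** *Let $W\le\mathrm{GL}(V)$ be finite, with an admissible normal reflection subgroup $R$ of index prime to $\ell$. There is a bijection $\operatorname{Irr}(W)\to\mathcal T(W)$, $\chi\mapsto(Y,\xi,\varphi)$, with $\operatorname{def}(\chi)=\nu(|Y|)$.*

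We need two lemmas.

**Lemma 3.2.** *Good bijections exist for $S=\mathfrak S_n$ with $n\ge\ell$, and for the admissible groups $S=W(E_n)$.*

*Proof.* The group $\mathfrak S_n$ has trivial centre, and the assertion is [MO83, Proposition 4.9]; see [FMZ, Proposition 7.11]. Both sides are parametrized by $\ell$-core towers, the $\ell^i$ positions at level $i$ being indexed by the hooks of size $\ell^i$.

For $W(E_n)$, a Sylow $\ell$-subgroup $P$ has order $\ell$. The pointwise stabilizer $Y$ of its fixed space has type $A_{\ell-1}$, and represents the only class of non-trivial $\ell$-Young subgroups. As $Y\cong\mathfrak S_\ell$ is complete, $N_S(Y)=Y\times C$ for an $\ell'$-group $C\ge Z(S)$. Hence
$$N_S(P)=(C_\ell\rtimes C_{\ell-1})\times C.$$

Fix $\omega\in\operatorname{Irr}(Z(S))$. A block of defect one has as many characters as its Brauer correspondent. So $S$ has $\ell\,|\operatorname{Irr}(C\mid\omega)|$ characters of defect one over $\omega$. This is also the number of triples over $\omega$ with first entry $Y$. The triples with trivial first entry are the characters of defect zero. ∎

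**Lemma 3.3.** *Let $S=S_1\times\dots\times S_t$ be normal of $\ell'$-index in $U$, with each $S_i$ as in Lemma 3.2. Suppose that $U$ permutes the factors and their $\ell$-Young subgroups, and that $N_U(S_i)$ induces only inner automorphisms on $S_i$. Then $U$ has a good bijection.*

*Proof.* In each orbit of factors, identify all members with a fixed one by conjugations in $U$. Let $A\le U$ consist of the elements whose action on $S$ permutes the factors through these identifications. The hypothesis gives $U=SA$. Also $S\cap A=Z(S)$ and $Z(U)\le A$.

Choose a good bijection and representative triples for one factor in each orbit. Transport them to the other factors and take products. This assigns to each $\chi\in\operatorname{Irr}(S)$ a triple $(Y,\xi,\varphi)$, equivariantly for $A$. Put $N=N_S(Y)_\xi$. Then $U_\chi=SA_\chi$, and the stabilizer of the triple in $U$ is $NA_\chi$.

By permuting tensor factors, extend $\chi$ to a character $\hat\chi$ of the external semidirect product $S\rtimes A_\chi$. By Gallagher's theorem, the characters of this group over $\chi$ are the $\hat\chi\psi$ with $\psi\in\operatorname{Irr}(A_\chi)$. Such a character factors through $SA_\chi$ exactly when $\psi$ lies over the central character $\omega$ of $\chi$.

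The same argument applies to $\varphi$ and $N\rtimes A_\chi$, with the same $\omega$. By the Clifford correspondence, the set $\operatorname{Irr}(A_\chi\mid\omega)$ therefore parametrizes both $\operatorname{Irr}(U\mid\chi)$ and $\operatorname{Irr}(N_U(Y)_\xi/Y\mid\varphi)$.

Since $|U:S|$ is prime to $\ell$, defects do not change on either side, and every triple for $U$ lies over a triple for $S$. The group $Z(U)$ acts through $\psi$ on both sides. Taking representatives of the $A$-orbits on $\operatorname{Irr}(S)$ proves the lemma. ∎

*Proof of Theorem 3.1.* Each factor $G(d,d,n)$ with $d>1$ has a unique system of imprimitivity, except for $G(2,2,4)$ [LT09, Chapter 2]. The other exception with $n\ge3$, namely $G(3,3,3)$, is not admissible. For $G(2,2,4)$ we have $\ell=3$ and there are three systems. The stabilizer of the factor permutes them through a $3'$-group, so it fixes one.

We may thus choose these systems compatibly with $W$. The product $D$ of the corresponding diagonal subgroups of $R$ is an abelian normal $\ell'$-subgroup of $W$.

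Fix $\theta\in\operatorname{Irr}(D)$. Put $U_\theta=W_\theta/\ker\theta$, and let $R(\theta)$ be generated by the reflections of $R$ fixing $\theta$. On a factor $G(d,d,n)$, the character $\theta$ is given by characters $\theta_1,\dots,\theta_n$ of $\mu_d$, up to a common multiplier. A reflection exchanging coordinates $i$ and $j$ fixes $\theta$ exactly when $\theta_i=\theta_j$.

It follows that $R(\theta)\cap D\le\ker\theta$. So the image of $R(\theta)$ in $U_\theta$ is a product of symmetric groups and groups $W(E_n)$, and it meets the image of $D$ trivially. Moreover $R_\theta/DR(\theta)$ embeds in a product of groups of common multipliers, and so is an $\ell'$-group.

Let $S$ be the product of those factors of this image whose order is divisible by $\ell$. It is normal of $\ell'$-index in $U_\theta$. An automorphism of a symmetric group that preserves transpositions is inner. The linear normalizer of $W(E_n)$ is generated by $W(E_n)$ and scalars. Thus Lemma 3.3 applies to $U_\theta$. Since the image of $D$ is central in $U_\theta$, we obtain a bijection between the characters and the triples of $U_\theta$ lying over $\theta$.

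The Clifford correspondence preserves defects, so it remains to show that
$$\mathcal T(W)\longleftrightarrow\coprod_{\theta\in\operatorname{Irr}(D)/W}\mathcal T(U_\theta\mid\theta).\tag{3.1}$$

On an imprimitive factor, an $\ell$-Young subgroup $Y$ is conjugate under $\mu_d^n$ to a Young subgroup whose orbits have $\ell$-power length. A Sylow $\ell$-subgroup of $Y$ has the same orbits. Coprime action gives
$$D=C_D(Y)\times[D,Y],$$
and the same decomposition holds for $\mu_d^n$. Since $[\mu_d^n,Y]\le D$, two $\ell$-Young subgroups with the same image in $R/D$ are $D$-conjugate. Consequently $N_W(DY)=[D,Y]\rtimes N_W(Y)$. Regarding $\xi$ as a character of $DY/D$, we get
$$N_W(Y)_\xi/Y\cong N_W(DY)_\xi/[D,Y]Y.$$

Apply the Clifford correspondence to the image of $D$ in the right-hand group. The characters of that image are the $\theta$ fixed by $Y$, that is, those with $Y\le R(\theta)$. For such $\theta$, the image $\bar Y$ of $Y$ in $U_\theta$ is an $\ell$-Young subgroup of $S$. Every $\ell$-Young subgroup of $S$ arises from exactly one group $DY$. Finally, $\bar Y$ is the intersection of $S$ with the image of $DY$, so $N_{U_\theta}(\bar Y)$ is the image of $N_{W_\theta}(DY)$. This proves (3.1). ∎

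## 4. Generalized cuspidal characters in a block

In this section we assume (∗), and that $[\mathbf G,\mathbf G]$ is simply connected. Fix a cuspidal pair $(\mathbf L_0,\zeta_0)$ with $\zeta_0\in\mathcal E(L_0,s)$, and put
$$\mathbf H=C^\circ_{\mathbf G^*}(s),\qquad \mathbf M_0=\mathbf H\cap\mathbf L_0^*.$$
Then $\mathbf M_0$ is $e$-split in $\mathbf H$ and has an $e$-cuspidal unipotent character. Also $Z^\circ(\mathbf M_0)_{\phi_e}=Z^\circ(\mathbf L_0^*)_{\phi_e}$.

Call an $e$-split Levi subgroup $\mathbf M\ge\mathbf M_0$ of $\mathbf H$ *$\ell$-linear* if every rational component of $\mathbf M$ not contained in $\mathbf M_0$ has type $A_{a-1}(u)$, with $a$ a power of $\ell$ and $u\equiv1\pmod\ell$.

**Proposition 4.1.** *Let $\mathbf L\ge\mathbf L_0$ be $e$-split. Put $\mathbf M=\mathbf H\cap\mathbf L^*$ and $b=R_{\mathbf L_0}^{\mathbf L}(\operatorname{bl}(\zeta_0))$. Let $\mathcal J(b)$ be the set of $e$-JGC characters in $\operatorname{Irr}(b)\cap\mathcal E(L,\ell')$.*

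*(a) The set $\mathcal J(b)$ is non-empty if and only if $\mathbf M$ is $\ell$-linear and $Z^\circ(\mathbf M)_{\phi_e}=Z^\circ(\mathbf L^*)_{\phi_e}$.*

*(b) In that case $Y:=W_L(\mathbf L_0)$ fixes $\zeta_0$, and duality identifies $Y$ with $W_M(\mathbf M_0)$. There is a bijection*
$$\operatorname{Irr}_{\ell'}(Y)\to\mathcal J(b),\qquad\xi\mapsto\zeta_\xi,$$
*equivariant for $N_G(\mathbf L)\cap N_G(\mathbf L_0)_{\zeta_0}$. It satisfies $\operatorname{def}(\zeta_\xi)=\operatorname{def}(\zeta_0)+\nu(|Y|)$.*

*Proof.* We may assume that $\mathbf L$ is not a torus. Its derived subgroup is the direct product of its rational components $\mathbf K_i$. Embed each $\mathbf L/\prod_{j\ne i}\mathbf K_j$ regularly in a group $\widehat{\mathbf K}_i$. This gives a regular embedding
$$\mathbf L\hookrightarrow\widehat{\mathbf L}=\prod_i\widehat{\mathbf K}_i.$$
Write $\widehat{\mathbf L}_0=\prod_i\widehat{\mathbf K}_{0,i}$ for the Levi subgroup corresponding to $\mathbf L_0$. Choose $\hat\zeta_0=\bigotimes_i\hat\zeta_{0,i}$ over $\zeta_0$, with semisimple label an $\ell'$-element $(\hat s_i)$ lifting $s$. Let $\widehat{\mathbf M}_i$ be the centralizer of $\hat s_i$ in $\widehat{\mathbf K}_i^*$, and put $I=\{i\mid\mathbf K_i\not\le\mathbf L_0\}$. Consider the condition:

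**(N)** For each $i\in I$, the component $\mathbf K_i$ is critical and $\widehat{\mathbf M}_i$ has type $\mathrm{GL}_{a_i}(u_i^{\delta_i})$, with $a_i>1$ a power of $\ell$.

*Step 1: (N) is equivalent to the condition on $\mathbf M$ in (a).*

Clearly (N) implies that condition. Conversely, assume it and let $i\in I$. The central $e$-torus of $\widehat{\mathbf K}_{0,i}^*$ is not central in $\widehat{\mathbf K}_i^*$. So $\widehat{\mathbf M}_i$ has a component not contained in $\widehat{\mathbf K}_{0,i}^*$.

Take the unipotent character of $\widehat M_i$ that is trivial on all such components and agrees with the label of $\hat\zeta_{0,i}$ on the others. It is $e$-GC but not $e$-cuspidal. Thus $\widehat K_i$ has an $e$-JGC character with label $\hat s_i$ that is not $e$-Jordan-cuspidal. Now (J1) and (J2) give (N).

*Step 2: the characters of $\widehat L$, assuming (N).*

Let $i\in I$. The group $\widehat{\mathbf M}_i\cap\widehat{\mathbf K}_{0,i}^*$ is $e$-split in $\widehat{\mathbf M}_i$ and has an $e$-cuspidal unipotent character. It is therefore a maximal torus $\mathbf T_i^*$ of type $\mathrm{GL}_1(u_i^{\delta_i})^{a_i}$, the centralizer of a Sylow $e$-torus of $\widehat{\mathbf M}_i$. Hence $\widehat{\mathbf K}_{0,i}$ has type $\mathrm{GL}_{\delta_i}(u_i)^{a_i}$, and $\hat\zeta_{0,i}$ is up to sign the Deligne–Lusztig character of $(\mathbf T_i^*,\hat s_i)$.

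It follows that $Y=\prod_{i\in I}\mathfrak S_{a_i}$, that $Y$ is identified with $W_M(\mathbf M_0)$, and that $Y$ fixes $\hat\zeta_0$. The decomposition of Deligne–Lusztig characters in type $A$ gives
$$R_{\widehat{\mathbf L}_0}^{\widehat{\mathbf L}}(\hat\zeta_0)=\sum_{\xi\in\operatorname{Irr}(Y)}\pm\,\xi(1)\,\hat\zeta_\xi,\tag{4.1}$$
with distinct irreducible characters $\hat\zeta_\xi$. By (J2), $\hat\zeta_\xi$ is $e$-JGC exactly when $\xi\in\operatorname{Irr}_{\ell'}(Y)$.

From now on let $\xi$ be of this kind, with $i$-th hook $(a_i-j_i,1^{j_i})$. The degree of the $i$-th factor of $\hat\zeta_\xi$ has $p$-part
$$|u_i|^{\delta_i j_i(j_i+1)/2},\tag{4.2}$$
where $p$ is the defining characteristic. This determines $j_i$. The same holds for each constituent of its restriction to $K_i$, since $p\nmid|\widehat K_i:K_i|$.

Let $\Lambda=\operatorname{Irr}(\widehat L/L)=\operatorname{Irr}(\widehat L_0/L_0)$. Multiplication by $\Lambda$ preserves the $e$-JGC property and the degrees of the factors. So it cannot carry $\hat\zeta_\xi$ to another term of (4.1). In particular $\Lambda_{\hat\zeta_0}\le\Lambda_{\hat\zeta_\xi}$.

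Conversely, suppose that $\theta\in\Lambda$ fixes $\hat\zeta_\xi$. It fixes $\hat\zeta_{0,i}$ for $i\notin I$. For $i\in I$, let $z$ be the central element dual to the $i$-th factor of $\theta$. Some element of $\widehat K_i^*$ conjugates $\hat s_i$ to $\hat s_iz$. It normalizes $\widehat{\mathbf M}_i$, so by conjugacy of Sylow $e$-tori we may choose it to normalize $\mathbf T_i^*$, and hence $\widehat{\mathbf K}_{0,i}^*$.

The relative Weyl group $\mathfrak S_{a_i}$ is represented in $\widehat M_i$. So we may even choose the element in $\widehat K_{0,i}^*$. As $\mathcal E(\widehat K_{0,i},\hat s_i)=\{\hat\zeta_{0,i}\}$, the character $\theta$ fixes $\hat\zeta_{0,i}$. We have shown that
$$\Lambda_{\hat\zeta_0}=\Lambda_{\hat\zeta_\xi}.\tag{4.3}$$

*Step 3: descent to $L$, assuming (N).*

Let $X_0$ and $X_\xi$ be the sets of constituents of $\hat\zeta_0|_{L_0}$ and $\hat\zeta_\xi|_L$. These restrictions are multiplicity free [Lu88]. By (4.3), a single quotient $\Delta$ of $\widehat L_0/L_0$ acts simply transitively on $X_0$ and on every $X_\xi$.

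Write $\mathcal R=R_{\mathbf L_0}^{\mathbf L}$. It is independent of the parabolic subgroup. Indeed, $\mathbf L_0$ contains every component not of type $A$, so the character formula reduces this to type $A$, where the Mackey formula holds [BM11]. Lusztig induction commutes with restriction along regular embeddings. Thus (4.1) shows that every member of $X_\xi$ occurs in $\sum_{\zeta'\in X_0}\mathcal R(\zeta')$ with multiplicity $\pm\xi(1)$.

Take $\xi=1_Y$. By $\Delta$-equivariance and $|X_0|=|X_{1_Y}|$, we get
$$\sum_{\zeta\in X_{1_Y}}\langle\zeta,\mathcal R(\zeta')\rangle=\pm1\qquad\text{for each }\zeta'\in X_0.\tag{4.4}$$

An element $w\in Y$ fixes $\hat\zeta_0$, so $\zeta'^{\,w}=\zeta'^{\,t}$ for some $t\in\Delta$. Then $\mathcal R(\zeta')$ is $t$-invariant. Every $\langle t\rangle$-orbit on $X_{1_Y}$ has length equal to the order of $t$, so this order divides the left side of (4.4). Hence $t=1$, and $Y$ fixes every member of $X_0$.

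The pairs $(\mathbf L_0,\zeta')$ with $\zeta'\in X_0$ are therefore pairwise non-conjugate in $L$. By (B) they define distinct blocks. Each member of $X_\xi$ lies in one of these blocks, which gives a $\Delta$-equivariant map $X_\xi\to X_0$. This map is bijective. So $b$ contains exactly one member $\zeta_\xi$ of $X_\xi$. It is $e$-JGC, and the $\zeta_\xi$ are distinct by (4.2).

*Step 4: there are no other characters.*

We no longer assume (N). Let $\zeta\in\mathcal J(b)$, and choose $\hat\zeta$ over $\zeta$ in an $\ell'$-series. By (J1) and (J2), each factor of $\hat\zeta$ is either $e$-Jordan-cuspidal or one of the hook characters considered in Step 2. So $\hat\zeta$ is a term of (4.1) for some cuspidal pair $(\widehat{\mathbf L}_1,\hat\zeta_1)$ satisfying (N).

By Step 3, $\zeta$ lies in the block of $(\mathbf L_1,\zeta_1)$ for some constituent $\zeta_1$ of $\hat\zeta_1|_{L_1}$. By (B) we may assume that $(\mathbf L_1,\zeta_1)=(\mathbf L_0,\zeta_0)$. Then $\hat\zeta_1\in\hat\zeta_0\Lambda$. Hence (N) holds and $\zeta\in X_\xi$ for some $\xi$, so $\zeta=\zeta_\xi$. This proves (a) and the bijectivity in (b).

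*Step 5: equivariance and defects.*

An element normalizing $\mathbf L$ and $(\mathbf L_0,\zeta_0)$ permutes $\mathcal J(b)$. It permutes the $\mathbf K_i$ with $i\in I$, preserving $|u_i|$, $\delta_i$ and $a_i$, and it permutes the factors $\mathfrak S_{a_i}$ in the same way. These symmetric groups have no outer automorphisms. So equivariance follows from (4.2).

For $v\equiv1\pmod\ell$ and $a$ a power of $\ell$, we have
$$\nu(|\mathrm{GL}_a(v)|)=a\,\nu(v-1)+\nu(a!).$$
The unipotent character labelled by $(a-j,1^j)$ has degree congruent to $\pm\binom{a-1}{j}\not\equiv0\pmod\ell$. Jordan decomposition preserves defects, so $\operatorname{def}(\hat\zeta_\xi)=\operatorname{def}(\hat\zeta_0)+\nu(|Y|)$. On passing to $L$ and $L_0$, both defects decrease by $\nu(|\widehat L:L|)-\nu(|\Delta|)$. ∎

## 5. Character correspondences for relative Weyl groups

### 5.1. A reflection subgroup

Keep the notation of Section 4. The group $W_{G^*}(\mathbf L_0^*)$ acts faithfully on the torus $Z^\circ(\mathbf L_0^*)_{\phi_e}$. It therefore acts faithfully on an eigenspace $V$ of $q^{-1}F$, for a primitive $e$-th root of unity, in the complexified cocharacter group of this torus. It contains $W_H(\mathbf M_0)$.

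**Lemma 5.1.** *Let $R$ be generated by the groups $W_M(\mathbf M_0)$ for $\ell$-linear $\mathbf M$. Then $R$ is an admissible reflection group on $V$, of index prime to $\ell$ in $W_H(\mathbf M_0)$. The map $\mathbf M\mapsto W_M(\mathbf M_0)$ is a bijection from the $\ell$-linear subgroups to the $\ell$-Young subgroups of $R$.*

*Proof.* The statement can be checked on each rational component of $\mathbf H$, say defined over $\mathbb F_Q$. We use the description of $e$-split Levi subgroups and their normalizers in [BMM93, §3] and [GM20, §3.5].

For a classical component, the $e$-split Levi subgroups have type $\prod_j\mathrm{GL}_{a_j}(u)\times X$, where $u\equiv1\pmod\ell$ and $X$ is of the same classical family. The parameters are as follows.

- In type $A_{n-1}(\epsilon Q)$, let $d$ be the order of $\epsilon Q$ modulo $\ell$. Then $u=(\epsilon Q)^d$, and $X$ is omitted if $d=1$.
- In types $B$, $C$, $D$ and ${}^2D$, let $d/2$ be the order of $Q^2$ modulo $\ell$. Then $u=\pm Q^{d/2}$. A factor $X$ that is a torus $\mathrm{GL}_1(u)$ is counted among the linear factors.

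In particular $\ell\nmid d$. The group $\mathbf M_0$ has type $\mathrm{GL}_1(u)^w\times X_0$, and its relative Weyl group is $G(d,1,w)$ or $G(d,2,w)$.

An $e$-split overgroup of $\mathbf M_0$ with $X\ne X_0$ is not $\ell$-linear. Indeed, $X$ then has a component outside $\mathbf M_0$ which is either of type $A$ with parameter not congruent to 1, or of type $B$, $C$, $D$, $A_1$ or $A_3$.

The overgroups with $X=X_0$ correspond, via $\mathbf M\mapsto W_M(\mathbf M_0)$, to the $\mu_d^w$-conjugates of the Young subgroups of $\mathfrak S_w$. The $\ell$-linear ones are those for which all $a_j$ are powers of $\ell$. Their relative Weyl groups generate $G(d,d,w)$ if $w\ge\ell$, and the trivial group otherwise. This gives the assertion.

For an exceptional component, including ${}^3D_4$, we have $\ell\ge5$. By the tables in [BMM93], the relative Weyl group of $\mathbf M_0$ is an $\ell'$-group, except when the following all hold:

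- the type is $E_n$, with $(n,\ell)$ as in Section 3;
- $\mathbf M_0$ is a maximal torus;
- the Frobenius map acts on this torus as a scalar $\pm Q\equiv1\pmod\ell$.

In that case the relative Weyl group is $W(E_n)$, and the $e$-split overgroups correspond to its parabolic subgroups. The $\ell$-linear ones are the torus and those of type $A_{\ell-1}$, and $R=W(E_n)$. ∎

### 5.2. Proof of Theorem 1.1

We first reduce to the setting of Section 4. Choose a surjection $\mathbf G'\to\mathbf G$ whose kernel is a central torus $\mathbf Z$, with $[\mathbf G',\mathbf G']$ simply connected [GM20, §1.7]. Inflation commutes with Lusztig induction. It preserves $\ell'$-series, cuspidal and $e$-JGC pairs, relative Weyl groups, and the differences of defects in the statement.

Let $B'$ be the block of the inflated cuspidal pair. The character of an $e$-JGC pair for $B'$ is trivial on $Z_{\ell'}$ because of its block, and on $Z_\ell$ because it lies in an $\ell'$-series. So it is inflated from a pair of $\mathbf G$, whose block is $B$ by (B). We may therefore assume that $[\mathbf G,\mathbf G]$ is simply connected.

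Put $W=W_G(\mathbf L_0,\zeta_0)$, and regard it as a subgroup of $W_{G^*}(\mathbf L_0^*)$. Let $\mathcal P$ be the set of pairs $(\mathbf L,\zeta)$ with $\mathbf L\ge\mathbf L_0$ $e$-split and $\zeta\in\mathcal J(R_{\mathbf L_0}^{\mathbf L}(\operatorname{bl}(\zeta_0)))$.

Every pair $(\mathbf L,\zeta)$ in the theorem is $G$-conjugate to a member of $\mathcal P$. Indeed, a cuspidal pair of $\operatorname{bl}(\zeta)$ in $\mathbf L$ is a cuspidal pair of $B$, and (B) applies. Next use the uniqueness in (B) inside $\mathbf L$. It shows that two members of $\mathcal P$ are $G$-conjugate exactly when they are $W$-conjugate. By the Frattini argument it also gives
$$W_G(\mathbf L,\zeta)\cong W_{(\mathbf L,\zeta)}/W_L(\mathbf L_0)\qquad\text{for }(\mathbf L,\zeta)\in\mathcal P.\tag{5.1}$$

Let $\mathbf M$ be $\ell$-linear, and put $\mathbf L^*=C_{\mathbf G^*}(Z^\circ(\mathbf M)_{\phi_e})$. Then $\mathbf L^*\ge\mathbf L_0^*$, $\mathbf H\cap\mathbf L^*=\mathbf M$, and $Z^\circ(\mathbf L^*)_{\phi_e}=Z^\circ(\mathbf M)_{\phi_e}$. It is the only $e$-split Levi subgroup with these properties. By Proposition 4.1, $W_M(\mathbf M_0)\le W$. Hence $R\le W$.

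Every element of $W$ fixes the series $\mathcal E(L_0,s)$, so it is represented in $C_{G^*}(s)$. Thus it normalizes $\mathbf H$, $\mathbf M_0$ and $R$. The group $C_{G^*}(s)/H$ is an $\ell'$-group, since its exponent divides the order of $s$. By Lemma 5.1, $R$ is therefore normal of $\ell'$-index in $W$.

Proposition 4.1 and Lemma 5.1 now give a $W$-equivariant bijection
$$(\mathbf L,\zeta_\xi)\longmapsto(W_L(\mathbf L_0),\xi)$$
from $\mathcal P$ to the set of pairs $(Y,\xi)$, where $Y$ is an $\ell$-Young subgroup of $R$ and $\xi\in\operatorname{Irr}_{\ell'}(Y)$. By (5.1),
$$W_G(\mathbf L,\zeta_\xi)\cong N_W(Y)_\xi/Y.$$
So the disjoint union in Theorem 1.1 is $\mathcal T(W)$. Theorem 3.1 supplies the bijection, and Proposition 4.1(b) gives the assertion on defects. ∎

### 5.3. The triality groups

**Proposition 5.2.** *Let $G={}^3D_4(q)$ with $q\equiv1\pmod3$, and let $\ell=3$. There is no bijection as in Theorem 1.1 for the principal block.*

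The prime 3 is good for $D_4$ and does not divide $|Z(G)|$, so this case satisfies the hypotheses of [FMZ, Question 7.1].

*Proof.* Take $(\mathbf L_0,\zeta_0)=(\mathbf T_0,1)$, with $\mathbf T_0$ maximally split. Its relative Weyl group is dihedral of order 12 and has six irreducible characters.

The group $G$ has eight unipotent characters. Six lie in the principal series, and hence in the principal block. The other two have degrees $\frac12q^3\phi_1^2\phi_{12}$ and $\frac12q^3\phi_1^2\phi_3^2$. The last has defect zero. Call the remaining one $\rho$; it has defect 2.

Let $\mathbf T$ be a maximal torus of order $(q+1)(q^3+1)$. Then $\rho$ occurs in $R_{\mathbf T}^{\mathbf G}(1)$, since its degree polynomial is prime to $\phi_2$. As $3\nmid|T|$, this virtual character vanishes on 3-singular elements, and so do its block components. If $\rho$ were outside the principal block, it would be the only unipotent character in its block. It would then vanish on 3-singular elements, contrary to its positive defect.

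So the principal block contains the seven unipotent characters whose degree polynomials are prime to $\phi_3$. They are the constituents of $R_{\mathbf T_3}^{\mathbf G}(1)$ for a Sylow 3-torus $\mathbf T_3$ [BMM93]. This torus is maximal and has trivial $\phi_1$-part, so all seven characters are $e$-GC. Each gives a pair $(\mathbf G,\zeta)$ with trivial relative Weyl group. The disjoint union thus has at least seven elements. ∎

## 6. Characters of arbitrary defect

Let $\mathbf H$ be a connected reductive group satisfying (∗). Its unipotent characters are partitioned into $e$-Harish-Chandra series. The series of a unipotent $e$-cuspidal pair $(\mathbf M_0,\eta_0)$ is $\{\rho_\psi\mid\psi\in\operatorname{Irr}(W)\}$, where $W=W_H(\mathbf M_0,\eta_0)$. By [BMM93, Theorems 3.2 and 5.24],
$$\rho_\psi(1)=\pm|H:M_0|_{p'}\,\eta_0(1)\,D_\psi(q).$$
Here $D_\psi(x)$ is a rational multiple of a product of integer powers of $x$ and of cyclotomic polynomials $\phi_d$ with $d\ne e$. Its value at a primitive $e$-th root of unity is $\psi(1)/|W|$, up to a root of unity.

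The following consequence is closely related to the remarks on heights in [FMZ, §7] and [KMS]. We include the proof.

**Lemma 6.1.** *We have $\operatorname{def}(\rho_\psi)=\operatorname{def}(\eta_0)+\operatorname{def}(\psi)$.*

*Proof.* Let $z\in\mathbb Z_\ell$ be the primitive $e$-th root of unity congruent to $q$. For $d\ne e$, the valuation of $\phi_d$ is constant on $z+\ell\mathbb Z_\ell$. It is 1 if $d=e\ell^i$ with $i\ge1$, and 0 otherwise, because $\ell$ is odd. Hence $\nu(D_\psi(q))=\nu(D_\psi(z))=-\operatorname{def}(\psi)$. ∎

*Proof of Theorem 1.2.* Fix a semisimple element $s\in G^*$. Its centralizer $\mathbf H$ is connected, and all Levi subgroups of $\mathbf G$ have connected centre. For such groups Jordan decomposition can be chosen equivariantly for automorphisms [CS13, Theorem 3.1], and it preserves defects.

Consider the $e$-JGC pairs $(\mathbf L,\zeta)$ whose semisimple label is conjugate to $s$. By equivariance, their $G$-classes correspond to the $H$-classes of pairs $(\mathbf L^*,\eta)$ of the following kind. The subgroup $\mathbf L^*$ is $e$-split and contains $s$. The group $\mathbf M=\mathbf H\cap\mathbf L^*$ satisfies $Z^\circ(\mathbf M)_{\phi_e}=Z^\circ(\mathbf L^*)_{\phi_e}$. The character $\eta$ is a unipotent $e$-GC character of $M$.

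As in §5.2, the subgroup $\mathbf L^*$ is determined by $\mathbf M$, and every $e$-split Levi subgroup $\mathbf M$ of $\mathbf H$ occurs. So these classes are the $H$-classes of unipotent $e$-GC pairs $(\mathbf M,\eta)$ of $\mathbf H$, and
$$W_G(\mathbf L,\zeta)\cong W_H(\mathbf M,\eta),\qquad\operatorname{def}(\zeta)=\operatorname{def}(\eta).$$

By (B), each such $(\mathbf M,\eta)$ belongs to the block of a unipotent $e$-cuspidal pair $(\mathbf M_0,\eta_0)$, unique up to conjugacy. Apply Theorem 1.1 to each of these blocks of $H$. If $\psi\in\operatorname{Irr}(W_H(\mathbf M_0,\eta_0))$ is sent to the term of $(\mathbf M,\eta)$, then Lemma 6.1 gives
$$\operatorname{def}(\rho_\psi)=\operatorname{def}(\eta_0)+\operatorname{def}(\psi)=\operatorname{def}(\eta).$$
Composing with Jordan decomposition gives the required bijection on $\mathcal E(G,s)$. Now let $s$ run over the semisimple classes of $G^*$. ∎
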